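\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{Theoremx}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Facts}[Theorem]{Facts}
\theoremstyle{definition}
\newtheorem*{Conjecturex}{Conjecture}

\newcommand{\FF}{{\mathbb F}}
\newcommand{\GG}{{\mathbb G}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\sep}{{\rm sep}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
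\DeclareMathOperator{\ord}{ord}
\newcommand{\step}[2]{\par\medskip{\sc Step #1:} #2\par\nopagebreak}

\begin{document}

\title[Parametrizations of supersingular K3 surfaces]{Parametrizations of Supersingular K3 Surfaces: Minimal Inseparability and Fields of Definition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a supersingular K3 surface of Artin invariant at most $9$ in characteristic $p\geq5$ has a unirational parametrization of inseparable degree $p$, the least possible value. Hence every supersingular K3 surface dominates it by a map of inseparable degree $p$, and this is optimal with at most two exceptions. We also show that a supersingular K3 surface with a Jacobian elliptic fibration over a perfect field of characteristic $p\geq23$ is unirational over that field.
\end{abstract}

\maketitle

\section{Introduction}

A K3 surface carries a non-zero regular $2$-form, so every dominant rational map from $\PP^2$ to it is inseparable. Shioda \cite{Sh74}, \cite{Sh77} found K3 surfaces in characteristic $p$ that admit such maps, and showed that their existence forces the surface to be {\em supersingular}, that is, to have geometric Picard rank $22$. The discriminant of the N\'eron--Severi lattice is then $-p^{2\sigma_0}$, where $1\leq\sigma_0\leq10$ is the {\em Artin invariant} \cite{Artin}.

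\begin{Conjecturex}[Artin, Rudakov, Shafarevich, Shioda]
Over an algebraically closed field, every supersingular K3 surface is unirational.
\end{Conjecturex}

Liedtke \cite[Theorem 5.1]{Liedtke} asserted that any two supersingular K3 surfaces in characteristic $p\geq5$, of Artin invariants $\sigma_0$ and $\sigma_0'$, dominate each other by purely inseparable maps of degree $p^{2\sigma_0+2\sigma_0'-4}$. This would imply the conjecture for $p\geq5$. Bragg and Lieblich \cite{BLpoints} showed that the purely inseparable multisections used in the proof do not exist in general, and the assertion was withdrawn in an erratum. Recently, Zou \cite{Zou} proved the conjecture for $\sigma_0\leq9$, and for those surfaces with $\sigma_0=10$ that have an elliptic fibration with supersingular generic fiber.

In this article, we sharpen the theorem for $\sigma_0\leq9$ in two directions.

The first concerns the amount of inseparability that is needed. Zou treats $\sigma_0=9$ and then lowers the Artin invariant one step at a time by inseparable maps, so the resulting parametrizations have inseparable degree at least $p^{10-\sigma_0}$. The smallest conceivable value $p$ is attained by {\em Zariski surfaces}, which by definition are dominated by $\PP^2$ through a purely inseparable map of degree $p$. Supersingular K3 surfaces are Zariski surfaces if $p=2$, or if $p=3$ and $\sigma_0\leq6$ \cite{RS78}. For large $p$, the examples of Katsura and Sch\"utt \cite{Katsura}, \cite{KS} have $\sigma_0\leq3$ and require congruence conditions on $p$. We show that the value $p$ is attained whenever $\sigma_0\leq9$, see Theorem \ref{thm:insep}.

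\begin{Theoremx}
Let $X$ be a supersingular K3 surface with $\sigma_0\leq9$ over an algebraically closed field of characteristic $p\geq5$. Then there is a dominant rational map $\PP^2\dashrightarrow X$ of inseparable degree exactly $p$. Equivalently, $X$ is separably dominated by a Zariski surface.
\end{Theoremx}

This gives a substitute for the withdrawn structure theorem, see Theorem \ref{thm:isogenies}. Our maps are allowed a separable part, whose degree we do not bound. In return, the exponent $2\sigma_0+2\sigma_0'-4$ drops to $1$, which is best possible.

\begin{Theoremx}
Let $X$ and $X'$ be supersingular K3 surfaces over an algebraically closed field of characteristic $p\geq5$.
\begin{enumerate}
\item If $\sigma_0(X')\leq9$, then there is a dominant rational map $X\dashrightarrow X'$ of inseparable degree $p$.
\item If there is a separable dominant rational map $X\dashrightarrow X'$, then $\sigma_0(X)=\sigma_0(X')$, and each of the two surfaces determines the other up to at most two possibilities.
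\end{enumerate}
\end{Theoremx}

The second direction is arithmetic. Geometric unirationality gives a parametrization only after a finite extension of the ground field. Avoiding this extension is a separate problem, as is familiar from cubic hypersurfaces \cite{Kollar}. Over an algebraically closed field, the condition $\sigma_0\leq9$ is equivalent to the existence of a Jacobian elliptic fibration \cite[Proposition 3.9]{Liedtke}. In this form, the theorem holds over the ground field itself, see Theorem \ref{thm:field}.

\begin{Theoremx}
Let $k$ be a perfect field of characteristic $p\geq23$, for example a finite field. Let $X$ be a supersingular K3 surface over $k$ with an elliptic fibration $X\to\PP^1_k$ that has a section over $k$. Then $X$ is unirational over $k$.
\end{Theoremx}

No further assumption on the Galois action is made, so $\Pic(X)$ may be spanned by the fiber and the section.

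We do not settle the conjecture for $\sigma_0=10$. Such surfaces occur as sources in part (1) of the second theorem, but not as targets.
\medskip

All our parametrizations come from a one-parameter family $\cX$ of torsors under a Jacobian fibration on $X$. Such families were noticed by Artin \cite{Artin} and developed by Liedtke \cite{Liedtke} and by Bragg and Lieblich \cite{BLtwistor}. Multiplication by $p$ defines a rational map $\cX\dashrightarrow X$. The idea of sweeping out $X$ by the images of $(-2)$-curves on the torsors is Zou's \cite{Zou}, although we do not use his theorem. We add two arguments.

To control inseparability, we show that almost all $(-2)$-curves that fail to give inseparable degree $p$ are tangent to one rational vector field on $\cX$. An automorphism of Salem degree $22$, which exists by a theorem of Yu \cite{Yu}, then produces a curve that does not fail.

Over a non-closed field, none of the horizontal $(-2)$-curves need be Galois invariant. We use instead the $p$-torsion locus of the family, which has a rational component, and move it by multiplication maps of a second elliptic fibration. The use of multiplication maps to move rational curves is familiar from \cite{BT}, and the jet argument that proves dominance is adapted from Buium and Voloch \cite{BV}.
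\medskip

The article is arranged as follows.

In Section \ref{sec:crystals}, we use crystals to restrict separable maps between supersingular K3 surfaces, and we construct Jacobian fibrations with non-constant $j$-invariant.

In Section \ref{sec:torsors}, we construct the family of torsors over a perfect field and study its generic member.

In Section \ref{sec:insep}, we prove the first two theorems.

In Section \ref{sec:field}, we prove the third, and list the cases that remain open.

\section{Crystals and elliptic fibrations}
\label{sec:crystals}

In this section, $k$ is algebraically closed of characteristic $p\geq5$, with ring of Witt vectors $W$. As in \cite{Liedtke}, an {\em isogeny} is a dominant rational map between surfaces. Its {\em inseparable degree} is that of the extension of function fields, and it is multiplicative under composition.

\subsection{Recollections}
Let $X$ be a supersingular K3 surface of Artin invariant $\sigma_0$. We put $N:=\NS(X)$ and $V:=N^\vee/N$, and let $\varphi$ be the map on $V\otimes k$ induced by the Frobenius of $k$. We will use the following results.

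\begin{Facts}\label{facts}
\leavevmode
\begin{enumerate}
\item {\rm(Artin \cite{Artin}, Rudakov--Shafarevich \cite{RS81})} $V$ is an $\FF_p$-vector space of dimension $2\sigma_0$ with the non-degenerate form $\langle x,y\rangle=p(x\cdot y)\bmod p$. Every even lattice of signature $(1,21)$ with discriminant group $(\ZZ/p)^{2\sigma_0}$ is isometric to $N$.
\item {\rm(Rudakov--Shafarevich \cite{RS76})} $H^0(X,T_X)=0$.
\item {\rm(Ogus \cite[Section 3]{Ogus}, \cite{OgusTorelli})} The crystal $H:=H^2_{\rm cris}(X/W)$ lies between $N\otimes W$ and $N^\vee\otimes W$. Its image $\cK\subset V\otimes k$ satisfies $\cK^\perp=\cK$. There is a vector $e$ such that $e,\varphi e,\dots,\varphi^{2\sigma_0-1}e$ is a basis of $V\otimes k$ whose first $\sigma_0$ members span $\cK$. The line $H^0(\Omega^2_X)\subset H/pH$ lies in the image of $(pN^\vee/pN)\otimes k$. The triple $(V,\langle\,,\rangle,\cK)$ determines $X$ up to isomorphism.
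\item {\rm(Nygaard \cite{Nygaard})} Every automorphism of $X$ acts on $H^0(\Omega^2_X)$ by a root of unity of order dividing $p^{\sigma_0}+1$.
\item {\rm(Yu \cite[Theorem 1.3]{Yu})} Some automorphism of $X$ acts on $N$ with characteristic polynomial a Salem polynomial of degree $22$. In particular, none of its eigenvalues is a root of unity.
\end{enumerate}
\end{Facts}

Definite lattices will be negative definite, and $U$ denotes the hyperbolic plane. Let $Q$ be a maximal order in the quaternion algebra ramified at $p$ and $\infty$, with the form $-{\rm trd}(x\bar y)$. This is an even lattice of rank $4$ with discriminant group $(\ZZ/p)^2$, and $1\in Q$ is a root. By (1), the lattices of Artin invariants $10$ and $9$ are
$$
U(p)\oplus Q\oplus E_8(p)^2\qquad\text{and}\qquad U\oplus Q\oplus E_8(p)^2 .
$$
If $\sigma_0\geq2$, then $V$ contains an isotropic line, and the corresponding overlattice has Artin invariant $\sigma_0-1$. Thus $N$ always contains a root, so $X$ contains a $(-2)$-curve. Likewise, $N$ contains $U$ if $\sigma_0\leq9$.

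Given a decomposition $N=U\oplus\Lambda$, a product of $\pm1$ and reflections in roots moves $U$ to the span of the fiber and the zero section of a Jacobian elliptic fibration, see \cite{Huybrechts}. The root system of the {\em frame} $\Lambda$ is then that of the reducible fibers. Note that reflections in roots act trivially on $V$.

\subsection{Separable isogenies}
Let $X'$ be a second supersingular K3 surface, and mark its invariants by a prime.

\begin{Lemma}\label{lem:schur}
Let $\gamma:V'\to V$ be a non-zero linear map with $\gamma(\cK')\subseteq\cK$. Then $\sigma_0=\sigma_0'$, the map $\gamma$ is bijective, and $\gamma(e')\in k^\times e$. In particular,
$$
\EE:=\{\gamma\in{\rm End}(V)\,:\,\gamma(\cK)\subseteq\cK\}
$$
is a finite field.
\end{Lemma}

\begin{proof}
The map $\gamma$ commutes with $\varphi$, so $\gamma(e')\neq0$. Write $\gamma(e')=\sum_{i=0}^dc_i\varphi^ie$ with $c_d\neq0$ and $d<\sigma_0$. Since $\varphi^j\gamma(e')\in\cK$ for $j<\sigma_0'$, whereas $\varphi^{\sigma_0}e\notin\cK$, we have $d+\sigma_0'\leq\sigma_0$. The vectors $\varphi^j\gamma(e')$ with $0\leq j<2\sigma_0-d$ are linearly independent. Hence
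$$
2\sigma_0'\,\geq\,{\rm rank}\,\gamma\,\geq\,2\sigma_0-d\,\geq\,\sigma_0+\sigma_0' .
$$
This gives $\sigma_0=\sigma_0'$, $d=0$ and bijectivity. Finally, the action on $e$ embeds the finite ring $\EE$ into $k$.
\end{proof}

\begin{Proposition}\label{prop:separable}
If there is a separable isogeny $X\dashrightarrow X'$, then $\sigma_0=\sigma_0'$. If one of the two surfaces is fixed, there are at most two possible isomorphism classes for the other.
\end{Proposition}

\begin{proof}
Resolve the isogeny by a sequence of blow-ups $\varepsilon:\widetilde X\to X$ and a morphism $\psi:\widetilde X\to X'$. Put $g:=\varepsilon_*\psi^*:H'\to H$. Then $g(N')\subseteq N$. The adjoint $\psi_*\varepsilon^*$ maps $N$ to $N'$, so also $g(N'^\vee)\subseteq N^\vee$. Thus $g$ induces a map $\gamma:V'\to V$ with $\gamma(\cK')\subseteq\cK$.

If $\gamma=0$, then $g(pN'^\vee)\subseteq pN$, and by Facts \ref{facts}(3) the reduction of $g$ kills $H^0(\Omega^2_{X'})$. But $\psi$ is separable, so it pulls back a non-zero $2$-form to a non-zero element of $H^0(\Omega^2_{\widetilde X})=\varepsilon^*H^0(\Omega^2_X)$. Hence $\gamma\neq0$, and Lemma \ref{lem:schur} identifies $(V',\cK')$ with $(V,\cK)$.

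Under this identification, $\langle x,y\rangle'=\langle cx,y\rangle$ for a self-adjoint automorphism $c$ of $V$. Since $\cK$ is isotropic for both forms, $c\cK\subseteq\cK^\perp=\cK$. So $c$ lies in the subfield $\EE^+\subseteq\EE$ of self-adjoint elements. Multiplying $c$ by a square in $\EE^+$ does not change the isomorphism class of $(V,\langle\,,\rangle',\cK)$. There are two square classes, so Facts \ref{facts}(3) leaves at most two possibilities for $X'$. The same argument applies with the two surfaces interchanged.
\end{proof}

\subsection{Fibrations with non-constant $j$-invariant}
In Section \ref{sec:insep}, we will need a fibration whose generic fiber is ordinary. For $\sigma_0=9$, the next result is also obtained in \cite{Zou}, by a different method.

\begin{Proposition}\label{prop:ordinary}
If $\sigma_0\leq9$, then $X$ has a Jacobian elliptic fibration with non-constant $j$-invariant.
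\end{Proposition}

\begin{proof}
We treat small and large Artin invariants separately.

\step{1}{Fibrations with constant $j$.}
Such a fibration has no fibers of type ${\rm I}_n$ or ${\rm I}_n^*$ with $n\geq1$. Since $p\geq5$, one of the following holds:
\begin{enumerate}
\item[(a)] the root system of the frame is $D_4^4$;
\item[(b)] $j=0$, and all components of the root system are among $A_2,D_4,E_6,E_8$;
\item[(c)] $j=1728$, all components are among $A_1,D_4,E_7$, and $A_1$ or $E_7$ occurs.
\end{enumerate}
Put $n=3$ in case (b) and $n=4$ in case (c). Complex multiplication gives an automorphism of $X$ of order $n$ that preserves the fiber and the zero section. It acts on the $2$-form by a primitive $n$-th root of unity. By Facts \ref{facts}(3), it acts on $V$ with order $n$, so its image generates the unique subgroup $C_n\subseteq\EE^\times$ of order $n$.

\step{2}{The case $\sigma_0\leq3$.}
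Let $\Lambda_0\subset\QQ^{16}$ be generated by $(\frac12,\dots,\frac12)$ and the integer vectors with even coordinate sum. Equip it with the form
$$
-(x_1^2+\dots+x_{12}^2)-p\,(x_{13}^2+\dots+x_{16}^2).
$$
This lattice is even, has discriminant group $(\ZZ/p)^4$, and contains $D_{12}$. Thus $\Lambda_0\oplus Q$ is a frame for $\sigma_0=3$, and suitable overlattices are frames for $\sigma_0=1,2$. Their root systems have a component of rank at least $12$, so $j$ is not constant by Step 1.

\step{3}{The case $\sigma_0\geq4$.}
Suppose that every Jacobian fibration on $X$ has constant $j$. Fix a decomposition $N=U\oplus\Lambda$, and let $\Gamma\subseteq{\rm O}(V)$ be the image of the finite group ${\rm O}(\Lambda)$. Case (a) does not occur, because $D_4^4$ is unimodular at $p$ and of rank $16$, which would force $\sigma_0\leq2$.

By \cite[Theorem 1.14.2]{Nikulin}, every $h\in{\rm O}(V)$ lifts to some $\tilde h\in{\rm O}(N)$. After changing the lift, and perhaps the sign of $h$, the plane $\tilde h(U)$ comes from a Jacobian fibration. Its frame is isometric to $\Lambda$, so whether we are in case (b) or (c) does not depend on $h$. Step 1 gives $C_n\subseteq h\Gamma h^{-1}$ for all $h$. Therefore $\Gamma$ contains a normal subgroup of ${\rm O}(V)$ that is not contained in $\{\pm1\}$.

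Since $\dim V\geq5$, such a subgroup contains the commutator subgroup of ${\rm O}(V)$ \cite[Chapter V]{EArtin}. The order of the latter is divisible by $p^{\sigma_0(\sigma_0-1)}$, hence by $p^{12}$. On the other hand, Minkowski's bound says that the exponent of $p$ in the order of a finite subgroup of ${\rm GL}_{20}(\ZZ)$ is at most $\sum_{i\geq0}\lfloor 20/(p^i(p-1))\rfloor\leq6$. This is a contradiction.
\end{proof}

\section{A family of torsors over the affine line}
\label{sec:torsors}

In this section, $k$ is a perfect field of characteristic $p\geq5$, and $f:X\to\PP^1$ is an elliptic fibration with zero section $Z$ on a supersingular K3 surface, all defined over $k$. Over algebraically closed fields, families of the following kind appear in \cite[Section 3]{Liedtke} and \cite[Section 4.3]{BLtwistor}. We give the construction, since we need to control the field of definition and the Kodaira--Spencer class.

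\subsection{Construction}
Let $K=k(b)$ be the function field of $\PP^1$, and let $E/K$ be the generic fiber. Let $A=\Pic^0_{X/\PP^1}$, which is the identity component of the N\'eron model of $E$ \cite[Section 9.5]{BLR}. It acts on $X$ by translations, and $\Lie A\cong\OO(-2)$. We put $T:=\GG_a=\Spec k[t]$ and denote its generic point by $\eta$.

\begin{Proposition}\label{prop:family}
There is an $A$-torsor over $\PP^1\times T$, trivial over $t=0$, with the following properties.
\begin{enumerate}
\item Its restriction to $T_K$ is induced from an $E[p]$-torsor $\cG\to T_K$, whose class $u$ is additive: $u(t_1+t_2)=u(t_1)+u(t_2)$ over $T_K\times T_K$.
\item The twist $\cX\to\PP^1\times T$ of $X\times T$ by this torsor is a smooth and proper family of K3 surfaces over $T$. Its Kodaira--Spencer class at $\eta$ is non-zero.
\end{enumerate}
\end{Proposition}

Here $\cX$ is an algebraic space, and its fibers over $T$ are projective surfaces.

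\begin{proof}
We start from flat cohomology.

\step{1}{The universal class.}
The second flat direct image of $\mu_p$ under $X\to\Spec k$ is represented by a group scheme, and the first vanishes. Over $\bar k$, the identity component of this group scheme is $\GG_a$, and its completion maps isomorphically to the formal Brauer group. For these statements, see \cite{Artin} and \cite[Sections 2.1 and 2.2]{BLtwistor}. As $k$ is perfect, we may identify the identity component with $T$.

Fix a $k$-point $x_0$ of $Z$. By the Leray spectral sequence, there is a unique universal class $\alpha\in H^2_{\rm fl}(X\times T,\mu_p)$ that vanishes on $x_0\times T$. By uniqueness, it is additive and vanishes at $t=0$. Its image $\beta\in H^2(X\times T,\GG_m)$ is non-zero modulo $t^2$.

\step{2}{The torsor.}
By Gabber's theorem \cite{deJong}, $\beta$ is the class of an Azumaya algebra. Azumaya algebras on a proper curve over a strictly Henselian local ring are split \cite[Section 1]{CTOP}. Hence $\beta$ vanishes \'etale locally on $\PP^1\times T$, and defines a class in $H^1(\PP^1\times T,\Pic_{X/\PP^1})$.

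The total degree and the degrees on fiber components identify $\Pic_{X/\PP^1}/A$ with $\ZZ\oplus\bigoplus_C i_{C*}\ZZ$. Here $C$ runs through the fiber components disjoint from $Z$, and $i_C:\Spec k_C\to\PP^1$ is given by the field of constants of $C$. Since $H^1_{\text{\'et}}(-,\ZZ)$ vanishes on normal schemes, our class lifts to some $\tau\in H^1(\PP^1\times T,A)$. Subtracting the pull-back of $\tau|_{t=0}$, we may assume that $\tau|_{t=0}=0$.

The restriction of $\alpha$ to $E\times T_K$ has degree zero in $\ZZ/p$, since this holds at $t=0$. So it defines an additive class $u\in H^1_{\rm fl}(T_K,E[p])$, which induces $\tau|_{T_K}$. This proves (1).

\step{3}{The twisted family.}
\'Etale locally on $\PP^1\times T$, the space $\cX$ is isomorphic to $X\times T$. So it is smooth and proper over $T$. Its geometric fibers are relatively minimal elliptic surfaces over $\PP^1$ without multiple fibers and with $R^1f_*\OO\cong\OO(-2)$, that is, K3 surfaces.

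Modulo $t^2$, the class $\tau$ is given by some $\xi\in H^1(\PP^1,\Lie A)=H^2(X,\OO_X)$, and $\xi\neq0$ by Step 1. The Kodaira--Spencer class at $t=0$ is the image of $\xi$ in $H^1(X,T_X)$. Restricting it to $Z$ and projecting to the normal bundle $N_{Z/X}=\Lie A$ gives back $\xi$, so it is non-zero. By Facts \ref{facts}(2), which holds for all K3 surfaces, the spaces $H^1(\cX_t,T_{\cX_t})$ form a vector bundle on $T$. Hence the class is also non-zero at $\eta$.
\end{proof}

By (1), we have $\cX_K=(E\times\cG)/E[p]$. Multiplication by $p$ on the first factor therefore defines a $K$-morphism
\begin{equation}\label{eq:pi}
\pi:\cX_K\to E\qquad\text{with}\qquad \pi(x+c)=\pi(x)+pc,\qquad \pi^{-1}(0)=\cG .
\end{equation}
We also regard $\pi$ as a rational map $\cX\dashrightarrow X$ over $k$.

\subsection{The generic member}
Let $\Omega$ be an algebraic closure of $k(t)$, and put $Y:=\cX_\eta\otimes\Omega$. We write $f$ for the fibration and $F$ for the class of a fiber, both on $X$ and on $Y$. Since $A$ has connected fibers, it preserves every fiber component. Thus the fiber components of $Y$ correspond to those of $X_{\bar k}$ and specialize to them. In particular, each fiber of $Y$ has an {\em identity component}.

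\begin{Proposition}\label{prop:generic}
The K3 surface $Y$ is supersingular and cannot be defined over $\bar k$. Moreover:
\begin{enumerate}
\item $D\cdot F$ is divisible by $p$ for all $D\in\NS(Y)$.
\item The image of the specialization map $\NS(Y)\to\NS(X_{\bar k})$ contains $p\NS(X_{\bar k})$.
\item Specialization is equivariant with respect to ${\rm Gal}(k(t)^\sep/k(t))\to{\rm Gal}(\bar k/k)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
The Jacobian fibration of $Y$ is $X_\Omega$, so $Y$ has Picard rank $22$ by the Shioda--Tate formula. The scheme of isomorphisms between two K3 surfaces is unramified. So if $Y$ came from a surface over $\bar k$, it would do so already over $k(t)^\sep$. The Kodaira--Spencer class at $\eta$ would then vanish, contrary to Proposition \ref{prop:family}.

In particular, the generic fiber of $Y\to\PP^1$ is a non-trivial torsor. It is killed by $p$ and by the degree of every divisor on it, which proves (1).

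Specialization is an isometric embedding of finite index, so $\NS(X_{\bar k})\subseteq\NS(Y)^\vee$. Since $p\NS(Y)^\vee\subseteq\NS(Y)$, we obtain (2).

For (3), note first that $\NS(Y)$ is defined over $k(t)^\sep$, because the Picard scheme is \'etale. Let $\ell\neq p$ be a prime. The connected fibers of $A$ act trivially on the $\ell$-adic cohomology of the fibers of $f$. Hence the higher direct images of $\QQ_\ell$ under $\cX\to\PP^1\times T$ are pulled back from $\PP^1$. By the Leray spectral sequence, $\pi_1(T_{\bar k})$ acts unipotently on $H^2(Y,\QQ_\ell(1))$. This space is spanned by divisor classes, so the action has finite image, and is therefore trivial. Thus $\pi_1(T)$ acts through ${\rm Gal}(\bar k/k)$, and the action can be read off at the rational point $t=0$.
\end{proof}

\section{Parametrizations of inseparable degree $p$}
\label{sec:insep}

In this section, $k$ is algebraically closed of characteristic $p\geq5$, and we keep the notation of Section \ref{sec:torsors}. By Proposition \ref{prop:generic}(3), every $(-2)$-curve on $Y$ descends to a smooth conic $R\subset\cX_\eta$. By Tsen's theorem, $R\cong\PP^1_{k(t)}$. So the closure $S_R$ of $R$ in $\cX$ is a rational surface over $k$. We will choose $R$ such that $\pi:S_R\dashrightarrow X$ is an isogeny of inseparable degree $p$.

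\subsection{Vector fields}
Let $L:=k(\cX)$. A non-zero $k$-derivation $\delta$ of $L$ spans a line in the tangent space of $\cX$ at the generic point of each $S_R$. We call $R$ {\em tangent to $\delta$} if this line lies in the tangent plane of $S_R$. ``Almost all'' means all but finitely many.

\begin{Proposition}\label{prop:vector}
For every non-zero $k$-derivation $\delta$ of $L$, infinitely many $(-2)$-curves are not tangent to $\delta$.
\end{Proposition}

\begin{proof}
Put $Y_s:=\cX_\eta\otimes k(t)^\sep$. The sheaf $\cT$ of $k$-derivations of $\OO_{Y_s}$ is an extension
$$
0\to T_{Y_s}\to\cT\to\OO_{Y_s}\to0
$$
whose class is the Kodaira--Spencer class. By Proposition \ref{prop:family} and Facts \ref{facts}(2), we have $H^0(\cT)=0$.

Let $g$ be an automorphism of $Y$ as in Facts \ref{facts}(5). It is defined over $k(t)^\sep$, since the automorphism scheme is unramified, and so it acts on $\cT$. The orbit of a $(-2)$-curve under $g$ is infinite, so there are infinitely many such curves. Moreover, $\cT$ has no $g$-invariant saturated subsheaf of rank $1$. Indeed, such a subsheaf is reflexive, hence invertible. Its class is fixed by $g$, hence trivial, and this contradicts $H^0(\cT)=0$.

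Suppose that almost all $(-2)$-curves are tangent to $\delta$. Then the same holds for each translate $g^n_*\delta$. Let $\cD\subseteq\cT$ be the saturated subsheaf spanned by all translates. It is $g$-invariant, and on a dense open set it is spanned by finitely many of them. So for almost all $R$, the fiber of $\cD$ at the generic point of $R$ lies in the tangent plane of $S_R$. In particular, $\cD$ has rank at most $2$. Also $\cD\neq T_{Y_s}$, because $dt\neq0$ on $S_R$. Thus either $\cD$ or $\cD\cap T_{Y_s}$ is an invariant saturated subsheaf of rank $1$, which is impossible.
\end{proof}

\subsection{The parametrization}

\begin{Theorem}\label{thm:insep}
Let $X$ be a supersingular K3 surface with $\sigma_0\leq9$ over an algebraically closed field of characteristic $p\geq5$. Then there is an isogeny $\PP^2\dashrightarrow X$ of inseparable degree $p$, and none of smaller inseparable degree.
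\end{Theorem}

\begin{proof}
A separable isogeny would produce a non-zero regular $2$-form on a smooth projective rational surface. So only existence has to be shown.

By Proposition \ref{prop:ordinary}, we may choose a Jacobian fibration on $X$ whose generic fiber $E$ is ordinary. Let $\cX$ and $\pi$ be as in Section \ref{sec:torsors}. Choose $w\in L$ such that $b,t,w$ is a separating transcendence basis over $k$. Choose $s\in K(E)$ such that $K(E)/K(s)$ is finite and separable, and regard $s$ as an element of $L$ through $\pi$.

For a $(-2)$-curve $R$, we put $M:=k(S_R)$. We will discard finitely many $R$ whenever convenient. In particular, we may assume that $K\subset M$, that $b,t,w$ are \'etale coordinates at the generic point of $S_R$, and that the finitely many functions and identities below can be restricted to $S_R$.

\step{1}{We have $s\in KL^p$.}
Otherwise, $db$ and $ds$ are linearly independent. Let $\delta$ span their common kernel. By Proposition \ref{prop:vector}, there is an $R$ such that $db$ and $ds$ remain independent on $S_R$. Then $S_R\dashrightarrow X$ is a separable isogeny from a rational surface, which is impossible.

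\step{2}{The next derivative.}
The field $KL^p$ is finite and separable over $K(t^p,w^p)$. So we can write
$$
ds\,=\,s_1\,d(w^p)+s_2\,d(t^p)\qquad\text{in }\Omega^1_{KL^p/K},
$$
with $s_1,s_2\in KL^p$. If $s_1=0$, then $s\in K(t)L^{p^2}$, and $L/K(t,s)$ has inseparable degree at least $p^2$. However, over an algebraic closure of $K(t)$, the map $\pi$ becomes multiplication by $p$ on an ordinary elliptic curve, which has inseparable degree $p$. Thus $s_1\neq0$. We put $r:=-s_2/s_1$ and assume that $s_1$ is non-zero on $S_R$.

\step{3}{A criterion.}
Suppose that $db\neq0$ on $S_R$. Then $[M:KM^p]=p$, and up to a factor there is a unique non-zero $K$-derivation $D$ of $M$. We call $R$ {\em good} if $db\neq0$ on $S_R$ and
\begin{equation}\label{eq:good}
(Dw)^p\,\neq\,r\,(Dt)^p\qquad\text{in }M.
\end{equation}
Let $R$ be good. Since $1,b,\dots,b^{p-1}$ is a basis of $KM^p$ over $M^p$, the rule $D_1(m^p):=(Dm)^p$ defines a $K$-derivation $D_1$ of $KM^p$. By Step 2,
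$$
D_1(s)\,=\,s_1\bigl((Dw)^p-r(Dt)^p\bigr)\,\neq\,0 .
$$
Now $KM^p$ is separably generated of transcendence degree $1$ over $K$, so it is finite and separable over $K(s)$. Hence $M/K(s)$ is finite of inseparable degree $p$. As $k(X)=K(E)$ is separable over $K(s)$, the map $S_R\dashrightarrow X$ is an isogeny of inseparable degree $p$.

\step{4}{Good curves exist.}
If $R$ is not good, then one of the following holds:
\begin{enumerate}
\item[(i)] $db=0$ on $S_R$, so the tangent plane of $S_R$ is spanned by $\partial_t$ and $\partial_w$;
\item[(ii)] $db\neq0$ on $S_R$, and equality holds in \eqref{eq:good}.
\end{enumerate}
In case (ii), $Dt$ and $Dw$ cannot both vanish. So $Dt\neq0$, and $r=(Dw/Dt)^p$ in $M$.

Assume first that $r=r_0^p$ for some $r_0\in L$. Then in both cases, $R$ is tangent to $\partial_t+r_0\partial_w$.

Assume next that $r\notin L^p$. Since $r\in KL^p$, we have $dr=r_1\,db$ in $\Omega^1_{L/k}$ with $r_1\neq0$, and we may assume that $r_1$ is non-zero on $S_R$. Then (ii) is impossible, because it gives $dr=0$ and $db\neq0$ on $S_R$. So $R$ is tangent to $\partial_w$.

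Either way, almost all curves that are not good are tangent to one fixed non-zero derivation. By Proposition \ref{prop:vector}, a good curve exists.
\end{proof}

\subsection{Isogenies between supersingular K3 surfaces}

\begin{Theorem}\label{thm:isogenies}
Let $X$ and $X'$ be supersingular K3 surfaces over an algebraically closed field of characteristic $p\geq5$, with $\sigma_0(X')\leq9$. Then there is an isogeny $X\dashrightarrow X'$ of inseparable degree $p$. For given $X'$, this is the least possible inseparable degree for all $X$ outside at most two isomorphism classes, and these have Artin invariant $\sigma_0(X')$.
\end{Theorem}

\begin{proof}
A separating transcendence basis of $k(X)$ gives a separable isogeny $X\dashrightarrow\PP^2$. We compose it with the isogeny $\PP^2\dashrightarrow X'$ of Theorem \ref{thm:insep}. The second assertion is Proposition \ref{prop:separable}.
\end{proof}

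An Enriques surface in characteristic $p\geq5$ is unirational if and only if its K3 cover is supersingular \cite{Zou}. This can be sharpened in the same way.

\begin{Corollary}
An Enriques surface over $k$ with supersingular K3 cover is dominated by $\PP^2$ through a map of inseparable degree $p$.
\end{Corollary}

\begin{proof}
The N\'eron--Severi lattice of the cover contains $U(2)\oplus E_8(2)$, which is unimodular at $p$. So $\sigma_0\leq6$, and Theorem \ref{thm:insep} applies. The covering map is \'etale.
\end{proof}

\section{Unirationality over the ground field}
\label{sec:field}

In this section, $k$ is a perfect field of characteristic $p\geq23$, and $X$, $\cX$, $Y$ and $\pi$ are as in Section \ref{sec:torsors}. A curve on $Y$ is called {\em horizontal} if $f$ is not constant on it.

\subsection{Separable multisections}
We first give a criterion for the image of a curve under $\pi$ to move with $t$. Similar reasoning is used in \cite{Zou}.

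\begin{Lemma}\label{lem:torsion}
Consider a Jacobian elliptic fibration on a supersingular K3 surface over an algebraically closed field of characteristic $p\geq23$. Its generic fiber has no point of order $p$ over the separable closure of the function field of the base.
\end{Lemma}

\begin{proof}
Suppose there is such a point. Then the generic fiber is ordinary, and over the separable closure it is the Frobenius twist of its quotient by this point. So $j$ is a $p$-th power. Comparing Euler numbers, $24-\deg j$ is a sum of contributions from the additive fibers, each of which is at least $2$. Thus $\deg j$ cannot be a positive multiple of $p$, and $j$ is constant.

If $j\neq0,1728$, the surface is the Kummer surface of a product of elliptic curves, one of which is the fiber. Picard rank $22$ forces both to be supersingular. If $j=0$ or $j=1728$, an automorphism acts on the $2$-form with order $n=3$ or $n=4$, respectively. By Facts \ref{facts}(4), we have $p\equiv-1\bmod n$, and again the fiber is supersingular. This is a contradiction.
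\end{proof}

\begin{Lemma}\label{lem:moves}
Let $\Gamma\subset Y$ be an integral horizontal curve that is separable over $\PP^1$. Then the curve $\pi(\Gamma)\subset X_\Omega$ is not defined over $\bar k$.
\end{Lemma}

\begin{proof}
The curve $\Gamma$ gives a point $x$ of the generic fiber of $Y$ over $\Omega(b)^\sep$. Suppose that $\pi(\Gamma)$ is defined over $\bar k$. Then $P:=\pi(x)$ is algebraic over $\bar k(b)$ and separable over $\Omega(b)$. So $P\in E(K_1)$ for a finite Galois extension $K_1/\bar k(b)$.

By \eqref{eq:pi}, the conjugates of $x$ over $\Omega K_1$ differ from $x$ by $p$-torsion points. By Lemma \ref{lem:torsion}, $x$ is defined over $\Omega K_1$. Thus the generic fiber of $Y$ is the torsor given by the cocycle $c_\gamma:=\gamma x-x$ on ${\rm Gal}(\Omega K_1/\Omega(b))={\rm Gal}(K_1/\bar k(b))$. We have $pc_\gamma=\gamma P-P\in E(K_1)$. Since $K_1$ is algebraically closed in $\Omega K_1$, it follows that $c_\gamma\in E(K_1)$. So this torsor is defined over $\bar k(b)$, and its minimal model $Y$ is defined over $\bar k$. This contradicts Proposition \ref{prop:generic}.
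\end{proof}

\subsection{A second fibration}
We regard $\NS(Y)$ as a sublattice of $\NS(X_{\bar k})$. By Proposition \ref{prop:generic}, it contains the Galois invariant class
$$
F':=p\,(Z+F),\qquad\text{with}\qquad F'^2=0,\quad F\cdot F'=p .
$$
The identity components of the fibers of $f$ have degree $p$ with respect to $F'$. All other fiber components have degree $0$.

\begin{Lemma}\label{lem:second}
The class $F'$ is the fiber class of an elliptic fibration $f':Y\to\PP^1$ without a section. It descends to a fibration of $\cX_\eta$ over a conic. The morphism $h:=(f,f'):Y\to\PP^1\times\PP^1$ is separable of degree $p$.
\end{Lemma}

\begin{proof}
By Proposition \ref{prop:generic}(1), $F'$ is primitive. To see that it is nef, let $R$ be a horizontal $(-2)$-curve. Write $R=mF+n(Z+F)+\lambda$, where $\lambda$ is orthogonal to $Z$ and $F$. Then $n=R\cdot F\geq p$ and $-2=2mn+\lambda^2\leq2mn$. So $R\cdot F'=pm\geq0$.

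Hence $|F'|$ is an elliptic pencil \cite[Chapter 2]{Huybrechts}, and it descends by Galois invariance. It has no section, because all intersection numbers with $F'$ are divisible by $p$. Finally, $f$ has degree $p$ on the geometric generic fiber of $f'$. This curve is not rational, so the map is separable.
\end{proof}

\begin{Proposition}\label{prop:double}
Let $G\subset Y$ be an integral horizontal curve such that $G\cdot F$ is a power of $p$. Then at least one of $f|_G$ and $f'|_G$ has non-zero differential at the generic point.
\end{Proposition}

\begin{proof}
Suppose that both differentials vanish. We bound the singularities of $G$ from above and from below.

\step{1}{The arithmetic genus.}
The map $G\to C:=h(G)$ is inseparable. Since $h$ has degree $p$, so does $G\to C$. Thus $G$ is the only curve dominating $C$, and it has multiplicity one in $h^*C$. Moreover, $G$ lies in the ramification divisor of $h$, whose class is $2F+2F'$. Hence $G\cdot F\leq2p$ and $G\cdot F'\leq2p$. It follows that $G\cdot F=p$ and $G\cdot F'=ap$ with $0\leq a\leq2$, and so $C^2=2a$. In particular, $f|_G$ is purely inseparable. The normalization of $G$ is therefore $\PP^1$, and it has exactly one point over each point of the base.

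Let $Y\to\overline Y$ contract the non-identity components of the fibers of $f$. \'Etale locally on the base, $\overline Y$ is the minimal Weierstra\ss\ model of $X_\Omega$. Its dualizing sheaf is trivial, and $h$ factors through a finite morphism on $\overline Y$. The image $\overline G$ of $G$ is the pull-back of $C$, so it is an integral Cartier divisor with $\overline G^2=2ap$. By adjunction, the $\delta$-invariants of its points satisfy
\begin{equation}\label{eq:upper}
\sum_z\delta_z\,=\,ap+1\,\leq\,2p+1 .
\end{equation}

\step{2}{A vector field.}
Infinitesimal translation along the fibers is a section $v$ of $T_{\overline Y}\otimes f^*\OO(2)$. For a local Weierstra\ss\ equation $y^2=x^3+a_4x+a_6$, it is given by
$$
v(b)=0,\qquad v(x)=2y,\qquad v(y)=3x^2+a_4 .
$$
Since $db=0$ on $G$, the field $v$ is tangent to $\overline G$. It induces a non-zero rational section of $T_{\PP^1}\otimes\OO(2p)$ on the normalization. Its orders $n_z$ satisfy
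\begin{equation}\label{eq:orders}
\sum_zn_z\,=\,2p+2 .
\end{equation}

\step{3}{A local estimate.}
Let $e_z$ be the Euler number of the fiber of $Y$ over $f(z)$. We claim that
\begin{equation}\label{eq:local}
\delta_z\,\geq\,2n_z-2e_z .
\end{equation}
This is clear if $n_z\leq0$. If $n_z\geq1$, then $v$ vanishes at the image of $z$. This image is therefore the singular point of a Weierstra\ss\ fiber. So $e_z\geq1$, which settles the case $n_z=1$.

Now let $m:=n_z-1\geq1$, and write $\ord$ for the order at $z$ on the normalization. Every function $g$ satisfies $\ord v(g)\geq\ord g+m$. The function $y$ is non-zero on $G$. Otherwise $v(y)=3x^2+a_4$ would vanish on $G$ as well, and the generic fiber would be singular. From $v(v(y))=12xy$, the formulas of Step 2 and the Weierstra\ss\ equation, we obtain successively
$$
\ord x\geq2m,\qquad\ord y\geq3m,\qquad\ord a_4\geq4m,\qquad\ord a_6\geq6m .
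$$
Thus the fiber is additive, and $e_z\geq2$. A local parameter of the base has order $p$ at $z$, so minimality of the equation gives $m<p$. Hence this parameter, $x$ and $y$ all have order at least $m+1=n_z$. They generate the maximal ideal of the completed local ring of $\overline G$. So this ring has dimension at most $4$ modulo functions of order at least $2n_z$. Therefore $\delta_z\geq2n_z-4$, and \eqref{eq:local} follows.

\step{4}{Conclusion.}
We have $\sum_ze_z=24$. Combining \eqref{eq:upper}, \eqref{eq:orders} and \eqref{eq:local} gives $2p+1\geq4p-44$, which is false for $p\geq23$.
\end{proof}

\subsection{The parametrization}

\begin{Theorem}\label{thm:field}
Let $k$ be a perfect field of characteristic $p\geq23$. Let $X$ be a supersingular K3 surface over $k$ with an elliptic fibration $X\to\PP^1_k$ that has a section over $k$. Then there is a dominant rational map $\PP^2_k\dashrightarrow X$ over $k$.
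\end{Theorem}

\begin{proof}
We construct a $k$-rational surface mapping to $\cX$, and move it until it dominates $X$.

\step{1}{A rational component of $\cG$.}
Let $K_\infty$ be the perfect closure of $K$. Let $\cG_{\text{\'et}}\to T_{K_\infty}$ be the quotient of $\cG_{K_\infty}$ by the connected part of $E[p]$. It is an \'etale cover of degree $1$ or $p$.

In the second case, it is given over $\overline K$ by an equation $y^p-y=c(t)$, where all exponents in the polynomial $c$ are prime to $p$. By Proposition \ref{prop:family}(1),
$$
c(t_1+t_2)-c(t_1)-c(t_2)\,=\,g^p-g
$$
for some polynomial $g$. If $c$ had degree $d>1$, the left side would have degree $d$, which is prime to $p$. This is impossible, so $c$ is linear or zero. Thus in both cases, every geometric component of $\cG_{\text{\'et}}$ is an affine line.

Since $\cG$ is trivial over $t=0$, some component of $\cG_{\text{\'et}}$ has a $K_\infty$-point, and so it is a rational curve over $K_\infty$. Its reduced preimage in $\cG_{K_\infty}$ is a purely inseparable cover. As $K_\infty$ is perfect, this curve is rational too, with function field $K_\infty(y)$, say. Its generic point defines a point
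$$
x\in\cX_\eta(M)\quad\text{with}\quad\pi(x)=0,\qquad\text{where}\quad M:=k(b^{1/q},y)
$$
for a suitable power $q$ of $p$. The field $M$ is purely transcendental over $k$. It is finite over $k(b,t)$, of separable degree $1$ or $p$.

Choose a compositum $\Omega M$ over $k(t)$. Let $G\subset Y$ be the closure of the image of $x\in Y(\Omega M)$, an integral horizontal curve. All conjugates of $G$ over $k(t)$ have the same separable degree over $\PP^1$, and these degrees add up to $1$ or $p$. Hence $G\cdot F$ is a power of $p$. Since $\pi(G)=Z$, Lemma \ref{lem:moves} shows that $f|_G$ is inseparable. By Proposition \ref{prop:double}, the map $f'|_G$ is non-constant and separable.

\step{2}{Multiplication along $f'$.}
Let $K'=\Omega(b')$ be the function field of the base of $f'$. Let $C/K'$ be the generic fiber and $E'$ its Jacobian. By Step 1, we may regard $x$ as a point of $C(K'^{\,\sep})$. The Jacobian fibration of $f'$ is again a supersingular K3 surface, so Lemma \ref{lem:torsion} applies to $E'$.

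The sheaf $f^*\OO(1)$ has degree $p$ on $C$. We define $\mu:C\to E'$ and, for $n\in\ZZ$, maps $\Phi_n:C\to C$ by
$$
\mu(z):=\OO_C(pz)\otimes f^*\OO(-1),\qquad\Phi_n(z):=z+n\,\mu(z).
$$
Then $\mu\circ\Phi_n=(1+np)\mu$. By Lemma \ref{lem:second}, each $\Phi_n$ comes from a rational self-map of $\cX_\eta$ defined over $k(t)$. Hence $\Phi_n(x)\in\cX_\eta(M)$.

The point $\mu(x)$ has infinite order. Otherwise, its order is prime to $p$ by Lemma \ref{lem:torsion}, so $\mu(\Phi_n(x))=0$ for some $n$. By the same lemma, the $E'[p]$-torsor $\mu^{-1}(0)$ has at most one point over $K'^{\,\sep}$. So $\Phi_n(x)$ is $K'$-rational, although $f'$ has no section. Consequently, the points
$$
x_n\,:=\,\Phi_{pn}(x)\,=\,x+pn\,\mu(x),\qquad n\in\ZZ,
$$
are pairwise distinct.

\step{3}{Some $x_n$ is transversal to the fibers of $f$.}
Let $C^1\to C$ be the $K'$-scheme of tangent vectors $\theta$ of $Y$ at points of $C$ with $db'(\theta)=1$. Define $E'^1\to E'$ in the same way from the Jacobian fibration. Differentiating the group law and the action makes $E'^1$ a commutative algebraic group, which is an extension of $E'$ by $\GG_a$, and makes $C^1$ a torsor under it.

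A point $z\in C(K'^{\,\sep})$ is a curve on $Y$ that is generically \'etale over the $b'$-line. Its tangent vector is a lift $\nabla z\in C^1(K'^{\,\sep})$. The same applies to $E'$, and $\nabla$ is compatible with addition.

Multiplication by $p$ on $E'^1$ kills $\GG_a$, so it factors through $E'$. Therefore
$$
B\,:=\,\nabla x+pE'^1
$$
is a proper, geometrically irreducible curve in $C^1$ that surjects onto $C$. It contains all the points $\nabla x_n$.

Suppose that $df(\nabla x_n)=0$ for all $n$. Then $df$ vanishes on $B$. So at every geometric point of $C$, the map $df$ kills some vector that is not tangent to $C$. The map $f|_C:C\to\PP^1$ has a ramification point, since $C$ has genus one. At this point, $df$ vanishes on the whole tangent plane of $Y$. We obtain a curve on $Y$ that dominates the $b'$-line and consists of critical points of $f$. Such a curve is a multiple component of a fiber of $f$. It is then not an identity component, so it has degree $0$ with respect to $F'$. This is a contradiction.

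\step{4}{Conclusion.}
Choose $n$ with $df(\nabla x_n)\neq0$. The closure $\Gamma\subset Y$ of $x_n$ is horizontal, and $f|_\Gamma$ is separable. In particular, $\pi(x_n)\in X(M)$ is defined. By Lemma \ref{lem:moves}, the curve $\pi(\Gamma)$ is not defined over $\bar k$. Hence the image of $\pi(x_n):\Spec M\to X$ lies on no curve of $X$, and so it is the generic point. This embeds $k(X)$ over $k$ into the purely transcendental field $M$.
\end{proof}

\begin{Corollary}
Under the assumptions of Theorem \ref{thm:field}, the set $X(k')$ is Zariski dense in $X_{k'}$ for every infinite field $k'\supseteq k$. If $k$ is finite, this applies to every global function field containing $k$.\qed
\end{Corollary}

\subsection{Small characteristics and Artin invariant $10$}
We end with the cases that our arguments do not reach.
\begin{enumerate}
\item The conclusion of Theorem \ref{thm:insep} holds for $p=2$, and for $p=3$ and $\sigma_0\leq6$, by \cite{RS78}. We do not treat $p=3$ and $7\leq\sigma_0\leq9$, where the proof of Proposition \ref{prop:ordinary} does not apply.
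\item The bound $p\geq23$ in Theorem \ref{thm:field} enters only through Lemma \ref{lem:torsion} and Proposition \ref{prop:double}. We do not know whether the theorem holds for smaller $p$.
\item A supersingular K3 surface with $\sigma_0=10$ has no Jacobian elliptic fibration, so it is not the target of a map \eqref{eq:pi}. Whether the general such surface is unirational in odd characteristic remains open.
\end{enumerate}

\end{document}
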